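\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand*{\nats}{\mathbb{N}}
\newcommand*{\ints}{\mathbb{Z}}
\newcommand*{\bs}[1]{\boldsymbol{#1}}
\newcommand*{\scalar}[1]{\langle #1\rangle}
\newcommand*{\relu}{\mathit{relu}}
\newcommand*{\emb}{\mathit{emb}}
\newcommand*{\att}{\mathit{att}}
\newcommand*{\comb}{\mathit{comb}}
\newcommand*{\out}{\mathit{out}}
\newcommand*{\trsat}{\textsc{trSat}}
\newcommand*{\Tu}{\mathcal{T}_{\mathit{udec}}}
\newcommand*{\Tl}{\mathcal{T}^{\textsc{log}}_{\mathit{udec}}}
\newcommand*{\blank}{\square}
\newcommand*{\start}{\triangleright}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{previewone}{Theorem 1}
\newtheorem*{previewtwo}{Theorem 2}

\title{Transformer Encoder Satisfiability:\\
A Short Proof of Undecidability from the Halting Problem}
\author{Claude}
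\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of S\"alzer, Alsmann and Lange that the
satisfiability problem (trSAT) of hard-attention transformer encoders (TE) is
undecidable. Earlier proofs go through tiling problems or Hilbert's tenth problem.
Ours reduces directly from the halting problem. We store tape cell $p$ at time $t$ in
word position $15^t3^p$, so that a run is verified by comparing each position $i$ with
the positions $i/5$, $i/15$ and $i/45$. Two layers do this. All numbers involved are
small integers, so undecidability for log-precision TE follows without any analysis of
rounding errors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Most current systems for processing natural language are built on \emph{transformers}
\citep{Vaswani17}. Their spread has raised the question of how far their behaviour can be
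verified or explained by algorithms that are sound and complete, an activity known as
\emph{formal reasoning}.

A basic task of this kind is the \emph{satisfiability problem} ($\trsat$), which asks
whether a given transformer encoder (TE) accepts at least one word. \citet{SAL25} proved
it undecidable for a class $\Tu$ of TE with hardmax attention, even under logarithmic
precision. Their theorem rules out every formal reasoning method for $\Tu$ that is general
enough to decide whether a given output can occur.

We give a simpler proof of this theorem, for the same class and in both precision regimes.
The only result that we import is the undecidability of the halting problem. The idea is
to lay out a computation in a word so that a step in space or time \emph{multiplies} the
position by a constant. A TE then never needs to know which cell or time a position
stands for.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:overview} states the results
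and compares the argument with earlier ones. Section~\ref{sec:undec} contains the complete
proofs, and Section~\ref{sec:outlook} describes their limits.

\paragraph{Related work.}
This note touches on \emph{decision problems for transformers} and on \emph{encodings of
computations in sequences}.

The closest work is \citet{SAL25}, which reduces from tiling an octant. We keep its overall
plan of fetching neighbours, testing them locally and reporting errors to the last
position. We also keep its way of addressing a position by the negated absolute value of a
scalar product, which goes back to \citet{Perez21}. Later, \citet{Counting26} proved
undecidability for TE with uniform attention and no positional encoding, and
\citet{Yang26} did so for the logic C-RASP and the corresponding transformers. Both reduce
from Hilbert's tenth problem. In contrast, for masked unique hard attention without
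positional encodings the problem is EXPSPACE-complete \citep{Succinct26}.

The parts of our encoding are classical. Storing several numbers in prime exponents is
G\"odel numbering, as used for counter machines by \citet{Minsky67}. Reading the positions
$2^a3^b$ of a sequence as a grid is standard for multiplicative subshifts \citep{Ban12}.
The local description of Turing machine runs is the usual tableau method
\citep{Sipser13}. It has been applied to recurrences with two indices \citep{Prunescu07}
and to recurrences with additive offsets \citep{Parfenov26}. Our contribution is to
combine these parts into a reduction to $\trsat$.

\section{Fundamentals}
\label{sec:prelim}

\paragraph{Mathematical basics.}
We let $\nats=\{0,1,\dotsc\}$, identify an alphabet $\Sigma$ with $\{1,\dotsc,|\Sigma|\}$
and write non-empty words as $w=w_1\dotsb w_n$. A \emph{feed-forward neural network (FNN)}
alternates affine maps with coordinatewise applications of $\relu(x)=\max(0,x)$. FNN
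compute $x=\relu(x)-\relu(-x)$ and $|x|=\relu(x)+\relu(-x)$, and they can be composed and
run in parallel.

\paragraph{Transformer encoders (TE).}
We use the model of \citet{SAL25}. A TE $T$ first maps $w$ to the vectors
$\bs{x}_i=\emb(w_i,i)$ and then applies its layers in turn. A layer consists of attention
heads and a combination $\comb$. At position $i$, a head assigns each position $j$ a score
depending on $\bs{x}_i$ and $\bs{x}_j$, normalises the scores to weights $\alpha_j$ and
returns $\sum_j\alpha_jW\bs{x}_j$, where $W$ is a matrix. The layer replaces $\bs{x}_i$ by
the value of $\comb$ on $\bs{x}_i$ and the vectors returned at $i$. Finally, $T(w)$ is the
value of an output function $\out$ on the vector at position $n$, and $T$ \emph{accepts}
$w$ if $T(w)=1$. For a class $\mathcal{T}$, the problem $\trsat[\mathcal{T}]$ asks whether
a given $T\in\mathcal{T}$ accepts some word.

The class $\Tu$ permits the following components.
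\begin{itemize}
\item The embedding is $\emb(k,i)=(b_i,\,1,\,i,\,i(i+1)/2,\,k)$, where the bit $b_i$ marks
the first position.\footnote{\citet{SAL25} count positions from $0$ when defining the class
and from $1$ in their decoding construction. We count from $1$. For the other convention,
use $i+1$ in place of $i$, which is again a linear function of the embedding.}
\item Scores have the form $N(\scalar{Q\bs{x}_i,K\bs{x}_j})$ with matrices $Q,K$ and an
FNN $N$.
\item Normalisation is hardmax. If $m$ positions have maximal score, each of them gets
weight $1/m$ and all others get weight $0$. The head \emph{attends to} these $m$ positions.
\item Combinations and the output function are FNN.
\end{itemize}

\paragraph{Fixed-width arithmetics.}
The \emph{log-precision} class $\Tl$ has the same components, but a word of length $n$ is
processed in a fixed-width arithmetic with $\mathcal{O}(\log\max(|\Sigma|,n))$ bits, such
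as fixed-point or floating-point arithmetic. We use only that $\mathcal{O}(\log B)$ bits
suffice to calculate exactly with integers of absolute value at most $B$.

\section{Overview of results and comparison with earlier proofs}
\label{sec:overview}

We prove Theorems~1 and~2 of \citet{SAL25}, with a smaller architecture.

\begin{previewone}[Section~\ref{sec:undec}]
No algorithm decides $\trsat[\Tu]$, even for TE with two layers whose heads always attend
to a single position.
\end{previewone}

\begin{previewtwo}[Section~\ref{sec:undec}]
No algorithm decides $\trsat[\Tl]$, even under the same restrictions.
\end{previewtwo}

The original proof writes a triangular tiling row by row. The distance between vertical
neighbours then depends on the row, so two of its four layers are spent on recovering the
row and column of each position. They do so by averaging, and the resulting fractions need
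a separate rounding analysis in the log-precision case. In our layout, the neighbours of
$i$ are linear functions of $i$. This removes the decoding layers, the fractions and the
tiling problem. A single finite table replaces the separate networks for initial, final,
horizontal and vertical conditions.

The proofs of \citet{Counting26} and \citet{Yang26} build gadgets for multiplication. They
leave the simulation of machines to the Davis--Putnam--Robinson--Matiyasevich theorem,
whose proof is far longer than either reduction. Here the whole simulation is
Lemma~\ref{lem:witness}.

\section{Two layers make satisfiability undecidable}
\label{sec:undec}

Let $M$ be a deterministic Turing machine, started in cell $0$ of a blank two-way infinite
tape. It is undecidable whether such a machine halts \citep{Turing36,Sipser13}. For
$t\in\nats$ and $p\in\ints$, let $c_t(p)$ be the content of cell $p$ at time $t$, paired
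with the state if the head is on that cell. These values lie in a finite alphabet $\Sigma$.
It contains the blank $\blank$, the symbol $\start=c_0(0)$ and the \emph{halting symbols},
which are those carrying the halting state. Thus $M$ halts if and only if some $c_t(p)$ is
a halting symbol. Because the head moves at most one cell per step,
\begin{enumerate}
\item[(a)] $c_t(p)=\blank$ whenever $|p|>t$, and
\item[(b)] $c_{t+1}(p)=f(c_t(p-1),c_t(p),c_t(p+1))$ for a map $f\colon\Sigma^3\to\Sigma$
that is computable from $M$ and satisfies $f(\blank,\blank,\blank)=\blank$.
\end{enumerate}
Appendix~\ref{app:tm} spells out this standard map $f$.

We give cell $p$ at time $t$ the \emph{address} $15^t3^p$, see Figure~\ref{fig:addresses}.
In terms of addresses, (b) becomes the following condition on a word $w\in\Sigma^+$. Put
$w_r=\blank$ whenever $r$ is not an integer. Position $1$ is \emph{correct} if
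$w_1=\start$, and a position $i>1$ is \emph{correct} if
\[
  w_i=f(w_{i/45},\,w_{i/15},\,w_{i/5}).
\]
We call $w$ a \emph{witness} if all its positions are correct and it ends in a halting
symbol.

\begin{figure}[t]
\centering
$\begin{array}{c|ccccc}
     & p=-2 & p=-1 & p=0 & p=1 & p=2\\ \hline
 t=0 & 1/9 & 1/3 & 1 & 3 & 9\\
 t=1 & 5/3 & \mathbf{5} & \mathbf{15} & \mathbf{45} & 135\\
 t=2 & 25 & 75 & \mathbf{225} & 675 & 2025
\end{array}$
\caption{The addresses $15^t3^p$. The symbol at $225$ is determined by those at $225/45$,
$225/15$ and $225/5$. Fractional addresses belong to cells that the head cannot have
reached yet.}
\label{fig:addresses}
\end{figure}

\begin{lemma}
\label{lem:witness}
$M$ halts if and only if there is a witness.
\end{lemma}
\begin{proof}
Define $u\colon\mathbb{Q}_{>0}\to\Sigma$ by $u(15^t3^p)=c_t(p)$ for $t\in\nats$,
$p\in\ints$, and $u(r)=\blank$ if $r$ is not an address. By unique factorisation this is
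well defined. The address $5^t3^{t+p}$ is an integer unless $p<-t$, so by (a) the map $u$
is blank on all non-integers. Moreover, $u(1)=\start$ and
\[
  u(r)=f\bigl(u(r/45),u(r/15),u(r/5)\bigr)\qquad\text{for all } r\neq1 .
\]
Indeed, if $r=15^{t+1}3^p$ with $t\in\nats$, this is (b). Otherwise none of $r/45$, $r/15$,
$r/5$ is an address, so the right side is $\blank$. So is the left side, because $r$ is
either not an address or equal to $3^p$ with $p\neq0$.

By induction on the position, $u(1)\dotsb u(n)$ is therefore the one word of length $n$
whose positions are all correct. Hence a witness exists if and only if $u(n)$ is a halting
symbol for some integer $n\geq1$. As $u$ is blank on non-integers, this holds if and only
if some $c_t(p)$ is a halting symbol.
\end{proof}

It remains to recognise witnesses. First, one head can look up $w_{i/d}$. We chose the
primes $3$ and $5$ because odd $d$ causes no ties.

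\begin{lemma}
\label{lem:head}
For each odd $d\geq1$ there is a head $\att_d$ in $\Tu$ with the following property. On the
embedding of any word $w$, at any position $i$, it attends to a single position $j$ and
returns $(j,w_j)$. Here $|i-dj|<d$, and $i-dj=0$ if and only if $d$ divides $i$.
\end{lemma}
\begin{proof}
Take the score $-|\scalar{(i,1),(1,-dj)}|=-|i-dj|$, and let $W$ project onto $(j,w_j)$. The
head attends to the positions nearest to $i/d$. There is only one, since a tie would mean
$i/d=j+\frac12$, that is $2i=d(2j+1)$, and $d$ is odd. The position
$\lceil i/d\rceil\leq i$ has distance less than $1$ from $i/d$, and distance $0$ if $d$
divides $i$. The claims on $i-dj$ follow.
\end{proof}

Second, we recall the folklore fact that FNN can implement finite tables.

\begin{lemma}
\label{lem:table}
Given a finite set $Z\subseteq\ints^k$ and a map $g\colon Z\to\{0,1\}$, one can construct
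an FNN with integer parameters that agrees with $g$ on $Z$.
\end{lemma}
\begin{proof}
Take $\bs{z}\mapsto\sum_{\bs{a}\in g^{-1}(1)}\relu(1-\|\bs{z}-\bs{a}\|_1)$. For integer
$\bs{z}$, the summand for $\bs{a}$ is $1$ if $\bs{z}=\bs{a}$ and $0$ otherwise.
\end{proof}

\begin{theorem}
\label{thm:undec}
No algorithm decides $\trsat[\Tu]$, even for TE with two layers whose heads always attend
to a single position.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:witness}, it suffices to construct from $M$ such a TE $T_M$ that accepts
exactly the witnesses. For an input $w$ of length $n$, let $e_i=0$ if position $i$ is
correct and $e_i=1$ otherwise.

The first layer computes $e_i$. Its heads are $\att_5$, $\att_{15}$ and $\att_{45}$. Let
$(j_d,w_{j_d})$ be the pair returned by $\att_d$ at position $i$. From these pairs and
$\bs{x}_i$, an FNN computes
\[
  \bs{z}_i=\Bigl(\relu(2-i),\ w_i,\ \bigl(i-dj_d,\ w_{j_d}\bigr)_{d\in\{5,15,45\}}\Bigr).
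\]
By Lemma~\ref{lem:head}, this vector lies in the finite set
$\{0,1\}\times\Sigma\times(\{-44,\dotsc,44\}\times\Sigma)^3$. It determines $e_i$: its
first entry tells whether $i=1$, and $w_{i/d}$ equals $w_{j_d}$ if $i-dj_d=0$ and $\blank$
otherwise. So Lemma~\ref{lem:table} provides an FNN $\comb_1$ with output $(1,i,w_i,e_i)$.

The second layer looks for an error. Its only head has the score
\[
  \scalar{(2i+1,\,2),(e_j,\,j)}=(2i+1)e_j+2j
\]
and returns $y=e_j$ for the attended position $j$. There are no ties, since the parity of
the score determines $e_j$ and then the score determines $j$. For $i=n$, the score exceeds
$2n$ exactly if $e_j=1$, so there $y=\max_je_j$. By Lemma~\ref{lem:table}, we can let
$\comb_2$ output $1$ if $w_i$ is a halting symbol and $y=0$, and $0$ otherwise. Let $\out$
be the identity. Then $T_M(w)=1$ if and only if $w$ is a witness.
\end{proof}

Since $T_M$ never averages, the log-precision case needs only a bound on its values.

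\begin{theorem}
\label{thm:log}
No algorithm decides $\trsat[\Tl]$, even under the same restrictions.
\end{theorem}
\begin{proof}
Let $m=\max(|\Sigma|,n)$. All parameters of $T_M$ are integers and all attention weights
are $0$ or $1$, so every value in the computation of $T_M(w)$ is an integer. The entries of
the embedding are at most $m^2$. All other values, parameters included, have absolute value
$\mathcal{O}(m)$, with a constant independent of $M$. This is visible from the formulas for
the scores and for $\bs{z}_i$. The tables take distances between vectors with at most eight
entries of size $\mathcal{O}(m)$. The only long sums are those in the heads and the final
sums of the tables, and each has at most one non-zero term. Hence $\mathcal{O}(\log m)$
bits suffice to evaluate $T_M$ exactly, and it still accepts exactly the witnesses.
\end{proof}

\section{Summary, limitations and outlook}
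\label{sec:outlook}

We reduced the halting problem to $\trsat[\Tu]$ and $\trsat[\Tl]$ with a single two-layer
construction. It uses little of what these classes allow. As there are no ties, it works
equally for unique hard attention. As the first layer attends only to positions $j\leq i$
and the second matters only at $i=n$, it also works under a causal mask that permits
$j\leq i$. It reads only the entries $1$, $i$ and $w_i$ of the embedding.

If the entry $i(i+1)/2$ is read as well, the FNN in the scores can be dropped. Then $j^2$
is a linear function of $\bs{x}_j$, and $\att_d$ can use the plain scalar product
\[
  \scalar{(2i,-d),(j,\,j^2-1)}=\bigl(i^2+d^2-(i-dj)^2\bigr)/d ,
\]
which is maximal at the same position. Quadratic scores of this kind are a known device,
see for instance \citet{Strobl24}.

The price of the simple layout is length: a machine that halts after $t$ steps has no
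witness shorter than $5^t$. This is irrelevant for undecidability, but the reduction does
not yield the NP and NEXPTIME lower bounds that \citet{SAL25} prove for bounded inputs and
for quantized TE. Nor does it cover softmax attention or TE without positional encodings,
for which we refer to \citet{Counting26} and \citet{Yang26}. It would be interesting to
have an equally direct reduction from the halting problem for those models.

\appendix

\section{Turing Machines}
\label{app:tm}

Let $M$ have states $S$, initial state $q_0$, halting state $q_h$, tape alphabet
$\Gamma\ni\blank$ and transition function
$\delta\colon S\times\Gamma\to S\times\Gamma\times\{-1,0,1\}$. We let
$\delta(q_h,a)=(q_h,a,0)$, so that $c_t$ is defined for all $t$. Then
$\Sigma=\Gamma\cup(S\times\Gamma)$, the symbol $\start$ is $(q_0,\blank)$, and the halting
symbols are the pairs $(q_h,a)$.

We define $f(\sigma_{-1},\sigma_0,\sigma_1)$ as follows. Suppose that exactly one argument
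is a pair, say $\sigma_k=(q,a)$ with $\delta(q,a)=(q',a',\mu)$. Let $b=a'$ if $k=0$ and
$b=\sigma_0$ otherwise. The value of $f$ is $(q',b)$ if $k+\mu=0$, and $b$ otherwise. In all
other cases the value is $\sigma_0$. Every configuration contains exactly one pair, and in
one step the head can neither rewrite nor enter a cell at distance two or more. This gives
property (b) of Section~\ref{sec:undec}. Property (a) holds because the head stays within
$\{-t,\dotsc,t\}$ up to time $t$.

\end{document}
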